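# The Quillen metric of a boundary value problem: eigenvalue products and the Hilbert–Schmidt Grassmannian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scott proved that the relative Quillen metric of two boundary conditions equals their relative canonical metric. His theorem concerns Dirac operators of product type and invertible smoothing perturbations of the Atiyah–Patodi–Singer condition. We prove the identity for every first-order elliptic operator and any two invertible conditions with trace-class difference. No product structure or pseudodifferential hypothesis is needed, and the product of the eigenvalue ratios converges without regularization. For Dirac operators of product type, and for all Dirac-type operators in dimension at most three, the zeta identity holds on the whole Hilbert–Schmidt Grassmannian, in every index. We also prove a converse and give counterexamples beyond these ranges.

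## 1. Introduction

### Setting

Let $X$ be a compact connected Riemannian $n$-manifold with boundary $Y\ne\emptyset$. Let $D$ be a first-order elliptic differential operator between Hermitian bundles on $X$, with formal adjoint $D^\dagger$. On a collar $[0,\ell]\times Y$, with $t$ the distance to $Y$, write $D=\sigma(\partial_t+A)$.

We say $D$ is of *Dirac type* if $D^\dagger D$ has principal symbol $|\xi|^2$. It is of *product type* if, in addition, the metrics are products on the collar, $\sigma$ and $A$ are independent of $t$, and $A$ is self-adjoint.

We assume that $D$ and $D^\dagger$ have no nonzero null solutions in $H^1_0$. This holds for Dirac-type operators by unique continuation. It also holds whenever some realization of $D$ is invertible.

Let $H$ be the space of $L^2$ sections over $Y$, with
$$\langle f,g\rangle=\int_Y(|\sigma|f,g),\qquad |\sigma|=(\sigma^*\sigma)^{1/2}.$$
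For Dirac-type operators $|\sigma|=1$. Put $\mathcal D=\{u\in L^2:Du\in L^2\}$, and let $\gamma$ be restriction to $Y$. Let $K\subset H$ be the space of square-integrable boundary values of solutions $u\in\mathcal D$ of $Du=0$. The orthogonal projection $C$ onto $K$ is the Calderón projection.

A *condition* is an orthogonal projection $P$ on $H$ such that
$$S(P)=P|_K:K\to\operatorname{ran}P$$
is Fredholm. It is *invertible* if $S(P)$ is. Every well-posed orthogonal pseudodifferential projection is a condition. Let $D_P$ be $D$ on $\mathcal V_P=\{u\in\mathcal D:\gamma u\in\ker P\}$, and put
$$\Delta_P=D_P^*D_P,\qquad \Sigma(P)=S(P)^*S(P).$$
Let $\lambda_1(P)\le\lambda_2(P)\le\cdots$ be the eigenvalues of $\Delta_P$, and let $\zeta_P(s)=\sum_{\lambda_j\neq0}\lambda_j(P)^{-s}$.

We write $\det_\zeta(P_1,P_2)=\rho$ if $\zeta_{P_1}-\zeta_{P_2}$ extends holomorphically to $\operatorname{Re}s>0$ and
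$$\zeta_{P_1}(s)-\zeta_{P_2}(s)=\text{const}-s\log\rho+o(s)\qquad(s\downarrow0).$$
If both zeta functions continue meromorphically and are regular at $0$, then $\rho=\det_\zeta\Delta_{P_1}/\det_\zeta\Delta_{P_2}$. For invertible $P$ we also use the heat cutoff of $\log\det\Delta_P$:
$$W_\varepsilon(P)=-\int_\varepsilon^\infty \operatorname{Tr}e^{-r\Delta_P}\,\frac{dr}{r}.$$
The Schatten classes are denoted $\mathfrak S_p$.

### Previous results

Let $D$ be of product type, and let $\Pi=1_{[0,\infty)}(A)$. Scott's theorem is Theorem 4.1 of [S1], proved in full as Theorem A of [S2]. It states that
$$\frac{\det_\zeta\Delta_{P_1}}{\det_\zeta\Delta_{P_2}}=\frac{\det\Sigma(P_1)}{\det\Sigma(P_2)}\tag{1}$$
for invertible conditions with $P_i-\Pi$ smoothing. The left side is the squared ratio of Quillen norms, and the right side is the squared ratio of canonical norms. It was preceded by the Scott–Wojciechowski formula for self-adjoint problems in odd dimensions [SW].

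Loya–Park [LP] and Lee [L] allowed kernels for self-adjoint smoothing perturbations; see [HL, Theorem 2.1]. Huang–Lee [HL, Theorem 2.4] treated a further class of self-adjoint pseudodifferential conditions, under an anticommutation hypothesis and a hypothesis on asymptotic expansions. All these determinant formulas assume product type.

Grubb [G] showed that pseudodifferential perturbations of order at most $-n$ preserve regularity of the zeta function at $0$. Convergent products of eigenvalue ratios are classical for ordinary differential operators [DD, LS].

### New results

**Theorem 1.** Let $D$ be any first-order elliptic operator. If $P_1,P_2$ are invertible conditions and $P_1-P_2\in\mathfrak S_1$, then
$$\det{}_\zeta(P_1,P_2)=\lim_{m\to\infty}\prod_{j=1}^m\frac{\lambda_j(P_1)}{\lambda_j(P_2)}=\det\big(\Sigma(P_1)\Sigma(P_2)^{-1}\big).$$

Neither $P_i$ need be pseudodifferential, or a compact perturbation of $C$. To my knowledge, for $n\geq2$ the convergence of the product is new even under the hypotheses of (1).

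The canonical determinant $\det\Sigma(P)$ is a Fredholm determinant exactly when $P-C\in\mathfrak S_2$. These $P$ form the Hilbert–Schmidt Grassmannian, which is therefore the largest domain on which the right side of (1) makes sense.

**Theorem 2.** Let $D$ be of Dirac type, and let $P$ be an invertible condition.

(a) Suppose that $D$ is of product type or that $n\le3$. If $P-C\in\mathfrak S_2$, then
$$\det{}_\zeta(P,C)=\lim_{\varepsilon\to0}e^{W_\varepsilon(P)-W_\varepsilon(C)}=\det\Sigma(P).$$

(b) If $D$ is of product type and $P-C\notin\mathfrak S_2$, then $W_\varepsilon(P)-W_\varepsilon(C)\to-\infty$.

Part (a) covers all pseudodifferential perturbations of order less than $-(n-1)/2$. On a surface this includes the larger Grassmannian $\mathcal Gr_{-1}$ of [S1].

The next theorem shows that the trace class in Theorem 1 and the dimension bound in Theorem 2(a) are sharp.

**Theorem 3.** In each of the following cases there are an operator $D$ and an invertible condition $P$ for which $W_\varepsilon(P)-W_\varepsilon(C)$ is unbounded as $\varepsilon\to0$:

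(a) any $n\ge2$ and $p>1$, with $D$ elliptic and $P-C\in\mathfrak S_p$;

(b) any $n\ge4$, with $D$ of Dirac type and $P-C\in\mathfrak S_2$.

In particular, the eigenvalue product then has no finite nonzero limit.

Finally we remove invertibility. Let $v(P)$ be the $L^2(X)$ Gram determinant of a basis of $\ker D_P$ whose boundary values are orthonormal. Define $v'(P)$ in the same way for $\ker D_P^*$, using the boundary weight $|\sigma^*|$. Write $\det'$ for the determinant on the orthogonal complement of the kernel.

**Theorem 4.** Suppose either that $P-C\in\mathfrak S_1$, or that $P-C\in\mathfrak S_2$ and $D$ is as in Theorem 2(a). Then, whatever the index of $D_P$,
$$\det{}_\zeta(P,C)=v(P)\,v'(P)\,\det{}'\Sigma(P).$$
Equivalently, the canonical isomorphism $\operatorname{Det}D_P\cong\operatorname{Det}S(P)$ carries the Quillen metric, normalized at $C$, to the canonical metric.

We do not treat the non-self-adjoint formula of [S1, Theorem 3.2]. We also do not claim that the unregularized product converges for all $\mathfrak S_2$ perturbations.

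As in [F, SW], we differentiate along a path of boundary conditions. The main new step is Proposition 7: at the boundary, the eigenfunction expansion of a solution converges to the orthogonal projection of its boundary value onto $\ker P$. This replaces all resolvent expansions.

## 2. Preliminaries

We write $\|\cdot\|$ for the norm of $L^2(X)$, $|\cdot|$ for that of $H$, and $|\cdot|_s$ for that of $H^s(Y)$.

We use the following result, based on Seeley's work [Se]; see [BGS, Theorem 1]:

> The projection $C$ is a classical pseudodifferential operator of order $0$. The trace $\gamma$ is a bounded surjection $\mathcal D\to CH^{-1/2}\oplus(1-C)H^{1/2}$ with kernel $H^1_0$, and it maps $\ker D$ onto $CH^{-1/2}$.

The result is stated there for Seeley's projection $C_0$. It applies to $C=C_0(1+C_0-C_0^*)^{-1}$, which has the same range in every Sobolev space; compare [BW, Lemma 12.8].

Put $\hat\sigma=\sigma|\sigma|^{-1}$ at $t=0$, and put $\gamma'=\hat\sigma^*\gamma$. Green's formula is
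$$(Du,w)-(u,D^\dagger w)=-\langle\gamma u,\gamma'w\rangle.$$
It holds when one section is in $H^1$ and the other is in the maximal domain.

The inverse $\mathcal K$ of $\gamma|_{\ker D}$ is bounded $CH^{-1/2}\to L^2$ and $CH^{1/2}\to H^1$. Since $D^\dagger$ is injective with closed range on $H^1_0$, the map $D:\mathcal D\to L^2$ is onto. Hence $D_C$ has a bounded inverse $G:L^2\to H^1$.

Put $\gamma_-=(1-C)\gamma$ and $\mathcal K'=-(\gamma G)^*:K^\perp\to L^2$. Since $\gamma_-u=\gamma GDu$, we have
$$\langle\gamma_-u,g\rangle=-(Du,\mathcal K'g)\qquad(u\in\mathcal D,\ g\in K^\perp).\tag{2}$$
Thus $D^\dagger\mathcal K'g=0$ and $\gamma'\mathcal K'g=g$.

**Invertible conditions.** A condition $P$ is invertible exactly when $\ker P$ is the graph of a bounded operator $T:K^\perp\to K$. We then use $T$ and $P$ interchangeably as labels, so that $T=0$ means $P=C$. One has
$$\Sigma(P)=(1+TT^*)^{-1},\qquad (1-C)(1-P)|_K=T^*(1+TT^*)^{-1}.\tag{3}$$
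All blocks of $P$ are such rational expressions in $T,T^*$, and $T=-\Sigma(P)^{-1}CP|_{K^\perp}$. So $P_1-P_2\in\mathfrak S_p$ if and only if $T_1-T_2\in\mathfrak S_p$.

The inverse of $D_T$ is
$$G_T=G+\mathcal KT\gamma G.\tag{4}$$
The first term factors through $H^1(X)\subset L^2(X)$. The second factors through both $H^{1/2}(Y)\subset H$ and $H\subset H^{-1/2}(Y)$. Both terms therefore have singular values $O(j^{-1/n})$, and
$$\lambda_j(T)\ge c\,j^{2/n}.\tag{5}$$
Here and below, constants in estimates for invertible conditions are uniform when $\|T\|$ stays bounded.

**General conditions.** Put $B=\ker P$, $N=B\cap K$ and $N'=B^\perp\cap K^\perp$. The last two spaces are the kernels of $S(P)$ and $S(P)^*$, and they reduce both $P$ and $C$. The map $1-C:B\to K^\perp$ has kernel $N$ and range $K^\perp\ominus N'$. Hence
$$\ker D_P=\mathcal KN,\qquad \ker D_P^*=\mathcal K'N'.$$
Define conditions $P'$ and $P''$ by
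$$\ker P'=B\ominus N,\qquad\ker P''=(B\ominus N)\oplus N'.\tag{6}$$
Then $P''$ is invertible. The operator $\Sigma(P'')$ equals $1$ on $N$ and equals $\Sigma(P)$ on $K\ominus N$.

Lemma 5(c) below shows that every $D_P$ is closed. The form domain $\mathcal V_{P'}$ has finite codimension in both $\mathcal V_P$ and $\mathcal V_{P''}$. By min–max, $\Delta_P$ has discrete spectrum and satisfies (5) for large $j$.

## 3. Boundary values of eigenfunction expansions

On $\mathcal D$ put
$$a_z(u,w)=(Du,Dw)+z(u,w),\qquad\|u\|_\mu^2=a_{\mu^2}(u,u)\quad(\mu\ge1).$$
Fix a smooth cutoff $\chi(t)$, supported in $[0,\ell)$ and equal to $1$ near $0$. Put $\mathcal K_\mu=\chi(\mu t)\mathcal K$.

**Lemma 5.** The following hold uniformly for $\mu\geq1$.

(a) $\|\mathcal K_\mu f\|_\mu\lesssim\mu^{1/2}|f|$ for $f\in K$, and $|\gamma_-u|\lesssim\mu^{-1/2}\|u\|_\mu$ for $u\in\mathcal D$.

(b) For each smooth $f$ there are smooth $e_\mu$ with $\gamma e_\mu=f$, $\|e_\mu\|_\mu=O(\mu^{1/2})$, and
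$$a_{\mu^2}(u,e_\mu)=\mu\langle\gamma u,f\rangle+O(\mu^{-1/2}\|u\|_\mu)\qquad(u\in\mathcal D).$$

(c) For each condition $P$, $|\gamma u|\lesssim\mu^{-1/2}\|u\|_\mu$ on $\mathcal V_P$.

*Proof.* (a) Split $f$ at frequency $\mu$ using a Laplacian on $Y$, and apply $C$ to both parts. This gives $f=f_1+f_2$ in $K$ with
$$|f_1|\lesssim|f|,\qquad |f_1|_{1/2}\lesssim\mu^{1/2}|f|,\qquad|f_2|_{-1/2}\lesssim\mu^{-1/2}|f|.$$
For $u\in H^1$, integration along normal lines gives
$$\|u\|_{L^2(t\le\ell/\mu)}\lesssim\mu^{-1/2}|\gamma u|+\mu^{-1}\|u\|_{H^1}.$$
Apply this to $\mathcal Kf_1$, and use $\|\mathcal Kf_2\|\lesssim|f_2|_{-1/2}$. We obtain
$$\|\mathcal Kf\|_{L^2(t\le\ell/\mu)}\lesssim\mu^{-1/2}|f|.$$
Since $D\mathcal Kf=0$, the first estimate follows. The same collar bound, applied to $D^\dagger$, holds for $\mathcal K'g$. Applying (2) to $\chi(\mu t)u$ gives the second estimate.

(b) Take $e_\mu=\chi(t)\exp(-\mu t|\sigma|^{-1})f$, with $\sigma$ evaluated at $t=0$. Then
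$$De_\mu=-\mu\hat\sigma e_\mu+r_1,\qquad D^\dagger(\hat\sigma e_\mu)=\mu e_\mu+r_2.$$
The remainders are pointwise $O((1+\mu t)e^{-c\mu t})$, so $\|r_i\|=O(\mu^{-1/2})$. Hence
$$a_{\mu^2}(u,e_\mu)=-\mu\big[(Du,\hat\sigma e_\mu)-(u,D^\dagger\hat\sigma e_\mu)\big]+O(\mu^{-1/2}\|u\|_\mu).$$
Now use Green's formula.

(c) Choose finitely many smooth $f_i$ such that the functionals $\langle\cdot,f_i\rangle$ separate the points of $N$. For $b\in B$,
$$|b|\lesssim|(1-C)b|+\sum_i|\langle b,f_i\rangle|.$$
Take $b=\gamma u$. Part (a) bounds the first term and part (b) bounds the others. For invertible $P$, simply use $|b|\le(1+\|T\|)|(1-C)b|$. ∎

**Lemma 6.** Let $P$ be a condition and let $h\in H$. Suppose that $y_\mu\in\mathcal D$ satisfies $\|y_\mu\|_\mu=O(\mu^{1/2})$, that $\gamma y_\mu$ is bounded in $H$, and that
$$a_{\mu^2}(y_\mu,w)=\mu\langle h,\gamma w\rangle\qquad(w\in\mathcal V_P).$$
Then $(1-P)\gamma y_\mu\to(1-P)h$ weakly as $\mu\to\infty$.

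*Proof.* Smooth sections are dense in $K^\perp$, hence in its closed finite-codimensional subspace $(1-C)B$. By the open mapping theorem, the $b\in B$ with $(1-C)b$ smooth are dense in $B$.

Given such a $b$ and $\delta>0$, choose a smooth $f$ with $b-f\in K$ and $|b-f|<\delta$. The section $w=e_\mu+\mathcal K_\mu(b-f)$ lies in $\mathcal V_P$ and has boundary value $b$. By Lemma 5,
$$\langle h,b\rangle=\langle\gamma y_\mu,f\rangle+O_f(\mu^{-1})+O(\delta).$$
Thus $\limsup_\mu|\langle h-\gamma y_\mu,b\rangle|\lesssim\delta$. Let $\delta\to0$. ∎

Regard $\gamma^*$ as a map from $H$ to the dual of $\mathcal V_P$. By Lemma 5(c), the section $y_\mu=\mu(\Delta_P+\mu^2)^{-1}\gamma^*h$ satisfies the hypotheses of Lemma 6. Therefore
$$\mu\gamma(\Delta_P+\mu^2)^{-1}\gamma^*\ \text{ is uniformly bounded and tends weakly to }1-P.\tag{7}$$

**Proposition 7.** Let $P$ be invertible. Let $(u_j)$ be an orthonormal eigenbasis of $\Delta_P$, ordered by eigenvalue, and let $E_m$ be the projection onto $u_1,\dots,u_m$. Then the operators $\gamma E_m\mathcal K:K\to H$ are uniformly bounded, and they converge weakly to $(1-P)|_K$.

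*Proof.* Fix unit vectors $f\in K$ and $g\in H$. Put
$$\alpha_j=(\mathcal Kf,u_j),\qquad\beta_j=\langle\gamma u_j,g\rangle,\qquad x_j=\sqrt{\lambda_j}/\mu.$$
We must study $\sum_{j\le m}\alpha_j\beta_j$.

*Step 1: resolvent means.* Let $Q$ be the $a_{\mu^2}$-orthogonal projection of $\mathcal D$ onto $\mathcal V_P$. Since $D\mathcal Kf=0$, we have $Q\mathcal Kf=\mu^2(\Delta_P+\mu^2)^{-1}\mathcal Kf$. Since $(\mathcal K-\mathcal K_\mu)f\in H^1_0$,
$$y_\mu:=(1-Q)\mathcal Kf=(1-Q)\mathcal K_\mu f.$$
By Lemma 5, $\|y_\mu\|_\mu\lesssim\mu^{1/2}$ and $|\gamma y_\mu|\lesssim1$. Lemma 6 with $h=0$ shows that
$$R(\mu):=\langle\gamma Q\mathcal Kf,g\rangle=\sum_j\frac{\alpha_j\beta_j}{1+x_j^2}$$
is bounded and tends to $\langle(1-P)f,g\rangle$.

*Step 2: boundedness.* The bound on $\|y_\mu\|_\mu^2$, and (7), read
$$\sum_j\frac{\mu\lambda_j|\alpha_j|^2}{\lambda_j+\mu^2}\lesssim1,\qquad\sum_j\frac{\mu|\beta_j|^2}{\lambda_j+\mu^2}\lesssim1.\tag{8}$$
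By Cauchy–Schwarz, the measures
$$\nu_\mu=\sum_j\alpha_j\beta_j\frac{x_j}{1+x_j^2}\,\delta_{x_j}$$
have uniformly bounded total variation. If $\lambda_m\ge1$, take $\mu=\sqrt{\lambda_m}$. Then
$$\Big|1_{j\le m}-\frac1{1+x_j^2}\Big|\le\frac{x_j}{1+x_j^2},$$
so the partial sum differs from $R(\mu)$ by a bounded amount. If $\lambda_m<1$, use $\sum|\alpha_j|^2\lesssim1$ and the second bound in (8) with $\mu=1$.

*Step 3: convergence.* For each $a>0$,
$$(1-a^2)\int\frac{x}{a^2+x^2}\,d\nu_\mu=R(\mu)-R(a\mu)\to0.$$
By uniqueness of the Stieltjes transform, the functions $x/(a^2+x^2)$ with $a\neq1$ span a dense subspace of $C_0(0,\infty)$. Hence $\nu_\mu\to0$ weak-$*$.

Let $0<\delta<1/2$. Choose a continuous $\psi$ with values in $[0,1]$, equal to $1$ on $[0,1-\delta]$ and to $0$ on $[1+\delta,\infty)$. The function $((1+x^2)\psi(x)-1)/x$ belongs to $C_0(0,\infty)$. Therefore
$$\sum_j\psi(x_j)\alpha_j\beta_j-R(\mu)\to0.$$

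By (7), the second sum in (8) tends to $b=|(1-P)g|^2$. Karamata's theorem for Stieltjes transforms [BGT, Theorem 1.7.4] says that, for a positive measure $\omega$ on $[0,\infty)$, the limit $\mu\int(\lambda+\mu^2)^{-1}d\omega(\lambda)\to b$ implies $\omega([0,\mu^2])/\mu\to2b/\pi$. Consequently
$$\limsup_{\mu\to\infty}\ \mu^{-1}\sum_{|x_j-1|\le\delta}|\beta_j|^2\lesssim\delta.$$
With the first bound in (8), this gives
$$\limsup_{\mu\to\infty}\sum_{|x_j-1|\le\delta}|\alpha_j\beta_j|\lesssim\delta^{1/2}.$$
For $\mu=\sqrt{\lambda_m}$, the last sum bounds the error made in replacing $\psi(x_j)$ by $1_{j\le m}$. Let $\delta\to0$. ∎

## 4. Proof of Theorem 1

For invertible $P$ put
$$\Psi_P(m)=\sum_{j\le m}\log\lambda_j(P),\qquad \Phi_P(x)=\sum_j(x-\log\lambda_j(P))_+=\max_{m\ge0}\big(mx-\Psi_P(m)\big).$$

**Lemma 8.** Let $c\in\mathbb R$. Each of the following statements implies the next:

1. $\Psi_{P_1}(m)-\Psi_{P_2}(m)\to c$ as $m\to\infty$.
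2. $W_\varepsilon(P_1)-W_\varepsilon(P_2)\to c$ as $\varepsilon\to0$.
3. $\det_\zeta(P_1,P_2)=e^c$.

*Proof.* The maximizing $m$ tends to infinity with $x$. So statement 1 implies $\Phi_{P_1}(x)-\Phi_{P_2}(x)\to-c$. Two integrations by parts, for each eigenvalue, give
$$W_\varepsilon(P)=-\int_{\mathbb R}\Phi_P(x)\,\varepsilon e^x\exp(-\varepsilon e^x)\,dx.\tag{9}$$
The weight is a probability density whose mass moves to $+\infty$ as $\varepsilon\to0$. This proves statement 2.

For large $\operatorname{Re}s$,
$$\zeta_{P_1}(s)-\zeta_{P_2}(s)=-\frac{s}{\Gamma(s)}\int_0^\infty\varepsilon^{s-1}\big(W_\varepsilon(P_1)-W_\varepsilon(P_2)\big)\,d\varepsilon.$$
Under statement 2, the integral is holomorphic for $\operatorname{Re}s>0$ and equals $c/s+o(1/s)$ as $s\downarrow0$. This proves statement 3. ∎

Let $T_\tau=T_0+\tau\dot T$, $0\le\tau\le1$, be a segment of bounded operators. The family $\Delta_\tau^{-1}=G_\tau G_\tau^*$ is polynomial in $\tau$. By Rellich's theorem, each $\lambda_j(\tau)$ is Lipschitz and piecewise analytic.

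By (4), $\dot G_\tau=\mathcal K\dot T\gamma_-G_\tau$. Outside a countable set of $\tau$, first-order perturbation theory therefore gives, for a suitable eigenbasis,
$$\frac{d}{d\tau}\log\lambda_j=-2\operatorname{Re}(\mathcal K\dot T\gamma_-u_j,u_j).\tag{10}$$
Summing over $j\le m$,
$$\frac d{d\tau}\Psi_{T_\tau}(m)=-2\operatorname{Re}\operatorname{Tr}(\dot T\gamma_-E_m\mathcal K).$$

Now let $\dot T\in\mathfrak S_1$. By Proposition 7 and (3), this derivative is bounded uniformly in $m$ and $\tau$, and it converges to
$$-2\operatorname{Re}\operatorname{Tr}\big(\dot TT_\tau^*(1+T_\tau T_\tau^*)^{-1}\big)=\frac d{d\tau}\log\det\big(\Sigma(T_\tau)\Sigma(T_0)^{-1}\big).$$
Take the segment from $P_2$ to $P_1$. Dominated convergence gives the product formula, and Lemma 8 gives the zeta formula. ∎

## 5. Hilbert–Schmidt perturbations

Define operators $K\to K^\perp$ by
$$L_\varepsilon(T)=\gamma_-e^{-\varepsilon\Delta_T}\mathcal K,\qquad M_z(T)=z\gamma_-(\Delta_T+z)^{-1}\mathcal K.$$
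By (5) and Lemma 5(a), $L_\varepsilon(T)$ is trace class, and (10) may be summed with the weights $e^{-\varepsilon\lambda_j}$. This gives
$$W_\varepsilon(T_1)-W_\varepsilon(T_0)=-2\operatorname{Re}\int_0^1\operatorname{Tr}\big(\dot TL_\varepsilon(T_\tau)\big)\,d\tau.\tag{11}$$

We have $e^{-\varepsilon\Delta_T}=\sum_m(e^{-\varepsilon\lambda_m}-e^{-\varepsilon\lambda_{m+1}})E_m$. So Proposition 7 shows that $L_\varepsilon(T)$ is uniformly bounded and that $L_\varepsilon(0)\to0$ weakly. In particular, uniformly in $\varepsilon$,
$$|W_\varepsilon(T_1)-W_\varepsilon(T_0)|\lesssim\|T_1-T_0\|_{\mathfrak S_1}.\tag{12}$$

In the rest of this section $0<\varepsilon\le1$, $|\arg z|\le3\pi/4$ and $\mu=|z|^{1/2}\ge1$. Then $|a_z(u,u)|\gtrsim\|u\|_\mu^2$. Also
$$L_\varepsilon(T)=\frac1{2\pi i}\int e^{\varepsilon z}M_z(T)\,\frac{dz}z,\tag{13}$$
where the contour is the boundary of $\{|z|\ge1/\varepsilon,\ |\arg z|\le3\pi/4\}$, oriented upwards. By scaling, uniform bounds for $M_z$, or for differences of such operators, pass to $L_\varepsilon$.

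**Proposition 9.** For any $D$ and any $T\in\mathfrak S_2$,
$$W_\varepsilon(T)-W_\varepsilon(0)+2\operatorname{Re}\operatorname{Tr}\big(TL_\varepsilon(0)\big)\longrightarrow\log\det\Sigma(T)\qquad(\varepsilon\to0).$$

*Proof.* Give $\mathcal D$ the norm $\|\cdot\|_\mu$. Let $\mathcal A_z$ be the bounded operator representing $a_z$ in this Hilbert space. By Lemma 5(a),
$$J_T=1+\mathcal K_\mu T\gamma_-:\mathcal V_0\to\mathcal V_T\subset\mathcal D$$
and its inverse $1-\mathcal K_\mu T\gamma_-$ are uniformly bounded. Moreover $\|J_T-J_{T'}\|_{\mathfrak S_2}\lesssim\|T-T'\|_{\mathfrak S_2}$.

Define $Q:\mathcal D\to\mathcal V_T$ by $a_z(Qu,w)=a_z(u,w)$ for all $w\in\mathcal V_T$. As in Step 1 of Proposition 7,
$$M_z(T)=\gamma_-Q\mathcal K_\mu=\gamma_-J_T(J_T^*\mathcal A_zJ_T)^{-1}J_T^*\mathcal A_z\mathcal K_\mu.$$
The inverse is uniformly bounded by coercivity. The norms of the two outer factors have bounded product. Hence $M_z(T)$ is uniformly bounded, and
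$$\|M_z(T)-M_z(T')\|_{\mathfrak S_2}\lesssim\|T-T'\|_{\mathfrak S_2}.$$

By (13), the same estimate holds for $L_\varepsilon$. By (11), the left side in the proposition is then Lipschitz in $T$ on bounded subsets of $\mathfrak S_2$, uniformly in $\varepsilon$. On the dense subspace $\mathfrak S_1$ it has the asserted limit, by Theorem 1, Lemma 8 and the weak convergence $L_\varepsilon(0)\to0$. The limit $-\log\det(1+TT^*)$ is continuous on $\mathfrak S_2$. ∎

Suppose that $L_\varepsilon(0)$ is bounded in $\mathfrak S_2$. Then $\operatorname{Tr}(TL_\varepsilon(0))\to0$ for all $T\in\mathfrak S_2$, by approximation with finite-rank operators. So Theorem 2(a) follows from Proposition 9, Lemma 8, (13) and the next estimate.

**Proposition 10.** Let $D$ be of Dirac type. If $D$ is of product type or $n\le3$, then $M_z:=M_z(0)$ is uniformly bounded in $\mathfrak S_2$.

*Proof.* Write $\Delta=D^\dagger D$ for the differential expression. For a unit vector $g\in K^\perp$, define $v\in\mathcal V_0$ by $a_z(w,v)=\langle\gamma w,g\rangle$ for all $w\in\mathcal V_0$. Then $(\Delta+\bar z)v=0$ and $C\gamma v=0$. By Lemma 5 and the boundedness of $G:L^2\to H^1$,
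$$\|v\|_{H^1}\lesssim\mu^{-1/2},\qquad|\gamma v|\lesssim\mu^{-1},\qquad\|v\|\lesssim\mu^{-3/2}.\tag{14}$$

For $f\in K$ we have $a_z(\mathcal Kf,v)=a_z(Q\mathcal Kf,v)=\langle M_zf,g\rangle$. If $w$ is smooth, then $w-\mathcal KC\gamma w\in\mathcal V_0$. Together with Green's formula, this gives
$$\langle M_zC\gamma w,g\rangle+\langle\gamma w,g\rangle=a_z(w,v)=((\Delta+z)w,v)-\langle\gamma(\partial_t+A)w,\gamma v\rangle.\tag{15}$$
From now on $f\in K$ is smooth.

*The product case.* We first recall why
$$C-\Pi\in\mathfrak S_1.\tag{16}$$
Separation of variables gives $(1-\Pi)f=e^{-\ell|A|}(1-\Pi)(\mathcal Kf)|_{t=\ell}$. So $(1-\Pi)C$ is trace class. The same argument for $D^\dagger$ treats $\Pi(1-C)$. The difference of these two operators is $C-\Pi$.

Put $\Lambda_z=(A^2+z)^{1/2}$ and $w_f=\chi(t)e^{-t\Lambda_z}\Pi f$. Use $w=w_f$ in (15). Since $\Pi f=f-(C-\Pi)f$ and $C\gamma v=0$, the bounds (14) give
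$$|M_zf|\lesssim|(C-\Pi)f|+\|(\Delta+z)w_f\|+\mu^{-1}|(C-\Pi)(\Lambda_z-A)\Pi f|.$$
Each term on the right is given by an operator in $f$ of bounded Hilbert–Schmidt norm. For the first, use (16). For the third, use (16) and $\|(\Lambda_z-A)\Pi\|\lesssim\mu$. For the second, note that
$$(\Delta+z)w_f=(2\chi'\Lambda_z-\chi'')e^{-t\Lambda_z}\Pi f$$
vanishes near $t=0$, and that $\operatorname{Re}\Lambda_z\gtrsim|A|+\mu$.

*The case $n\le3$.* Let $Z=\chi(t)C$ act on each slice of the collar, and put $\Omega=[\Delta,Z]$. Since $\Delta$ has scalar principal symbol, $\Omega=\Omega_0\partial_t+\Omega_1$, where $\Omega_i$ is a smooth family of tangential pseudodifferential operators of order $i$. Thus $\Omega$ and $\Omega^\dagger$ map $H^{k+1}$ to $H^k$ for $k=0,1$.

The principal symbol of $C$ is the positive spectral projection of the self-adjoint principal symbol of $A$ at $t=0$. So $[A,C]$ is bounded on $H$. We now prove two estimates for $M_zf$.

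*Low frequencies.* Let $u$ solve $(\Delta+z)u=0$ with $\gamma u=f$. Choose an extension $u_0$ of $f$ with
$$\|u_0\|_{H^1}+\mu\|u_0\|\lesssim|f|_{1/2}+\mu^{1/2}|f|.$$
Coercivity on $H^1_0$ gives the same bound for $\|u\|_{H^1}$. Taking $w=Zu$ in (15) yields
$$\langle M_zf,g\rangle=(\Omega u,v)-\langle[A,C]f,\gamma v\rangle.$$
By (14),
$$|M_zf|\lesssim\mu^{-3/2}|f|_{1/2}+\mu^{-1}|f|.\tag{17}$$

*High frequencies.* The Dirichlet problem for $\Delta$ is elliptic and invertible. Any $\phi\in H^1$ is therefore $\Delta y$ for some $y\in H^3\cap H^1_0$. Green's formula gives $(\mathcal Kf,\phi)=\langle f,\gamma'Dy\rangle$, so
$$|(\mathcal Kf,\phi)|\lesssim|f|_{-3/2}\|\phi\|_{H^1}.\tag{18}$$
The smooth section $(1-Z)\mathcal Kf$ vanishes on $Y$. For $y\in H^2\cap H^1_0$ it satisfies
$$((1-Z)\mathcal Kf,\Delta y)=-(\Omega\mathcal Kf,y)=-(\mathcal Kf,\Omega^\dagger y).$$
By (18) and duality, $\|(1-Z)\mathcal Kf\|\lesssim|f|_{-3/2}$.

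Next, $Z^*v\in H^1_0$ because $C\gamma v=0$, and $(\Delta+\bar z)Z^*v=-\Omega^\dagger v$. Coercivity gives
$$\|Z^*v\|_{H^1}\lesssim\mu^{-1}\|v\|_{H^1}\lesssim\mu^{-3/2}.$$
Finally,
$$\langle M_zf,g\rangle=z(\mathcal Kf,v)=z((1-Z)\mathcal Kf,v)+z(\mathcal Kf,Z^*v).$$
Combining these estimates with (14) and (18),
$$|M_zf|\lesssim\mu^{1/2}|f|_{-3/2}.\tag{19}$$

*Summation.* Let $(h_i)$ be an orthonormal eigenbasis of $(1+\nabla^*\nabla)^{1/2}$ on $Y$, with eigenvalues $\rho_i$. Apply (17) and (19) to $f=Ch_i$. Weyl's bound gives, for $n\le3$,
$$\|M_z\|_{\mathfrak S_2}^2=\sum_i|M_zCh_i|^2\lesssim\sum_{\rho_i\le\mu}\mu^{-2}+\mu\sum_{\rho_i>\mu}\rho_i^{-3}\lesssim\mu^{n-3}.\qquad∎$$

## 6. Proof of Theorem 2(b)

In this section $D$ is of product type.

**Lemma 11.** Let $U$ be a unitary operator on $H$ commuting with $A$. Suppose that $P$ and $\tilde P=UPU^{-1}$ are invertible conditions, with graph operators $T$ and $\tilde T$. Then $|W_\varepsilon(P)-W_\varepsilon(\tilde P)|\le c$, where $c$ depends only on $D$ and on a bound for $\|T\|$ and $\|\tilde T\|$.

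*Proof.* The self-adjoint operator
$$\mathbb D_P=\begin{pmatrix}0&D_P^*\\D_P&0\end{pmatrix}$$
has eigenvalues $\pm\sqrt{\lambda_j(P)}$. We obtain finite propagation speed in the normal direction by the usual exponential weight argument.

Choose a smooth function $\phi(t)$, constant near $Y$ and outside the collar, with $0\le\phi'\le1$ and with $\phi'=1$ on $[\ell/8,7\ell/8]$. Multiplication by $e^{\kappa\phi}$ preserves the domain of $\mathbb D_P$. Conjugation by it changes $\mathbb D_P$ by an operator of norm at most $|\kappa|$. Hence
$$\|e^{\kappa\phi}e^{i\tau\mathbb D_P}e^{-\kappa\phi}\|\le e^{|\kappa\tau|}.$$
Let $\kappa\to\pm\infty$, with $|\tau|<\ell/4$. A wave starting in $X_0=\{t<\ell/2\}$ then stays in $\{t\le3\ell/4\}$. A wave starting in $X_1=X\setminus X_0$ stays outside $\{t<\ell/4\}$.

On sections supported in $\{t\le3\ell/4\}$, the slicewise unitary $U\oplus\sigma U\sigma^{-1}$ intertwines $\mathbb D_P$ and $\mathbb D_{\tilde P}$, including their domains. On sections vanishing near $Y$, the two operators coincide. By uniqueness for the wave equation, the compressions of the two wave groups to $L^2(X_0)$ are conjugate by this unitary, and their compressions to $L^2(X_1)$ are equal. Therefore
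$$\operatorname{Tr}h(\mathbb D_P)=\operatorname{Tr}h(\mathbb D_{\tilde P})\qquad\text{if }\hat h\in C_c^\infty(-\ell/4,\ell/4).$$

For $r\le1$, cutting off the Fourier transform of $e^{-rx^2}$ produces such an $h$, with error $O(r(1+|x|)^{-n-1})$. By (5), the two heat traces differ by $O(r)$. The contribution of $r\ge1$ to $W_\varepsilon$ is also bounded by (5). ∎

Now let $T$ be bounded and not Hilbert–Schmidt. For $a>0$ and $\eta\in\mathbb C$ put
$$p=1_{[0,a]}(|A|),\qquad V_\eta=p+\eta(1-p),\qquad T(\eta)=CV_\eta T(1-C)V_\eta|_{K^\perp}.$$

For $|\eta|=1$, the unitary $U=V_\eta\Pi+V_\eta^{-1}(1-\Pi)$ commutes with $A$. We have $[U,C]=[U-1,C-\Pi]$, and $U-1$ vanishes on $\operatorname{ran}p$. By (16), $\|[U,C]\|_{\mathfrak S_1}\to0$ as $a\to\infty$, uniformly in $\eta$.

Write $U$ in blocks, with $+$ denoting $K$ and $-$ denoting $K^\perp$. The off-diagonal blocks tend to zero in trace norm. For large $a$, the space $U\ker P$ is therefore the graph of
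$$\tilde T=(U_{++}T+U_{+-})(U_{--}+U_{-+}T)^{-1},$$
and $\tilde T-U_{++}TU_{--}^*\to0$ in trace norm.

By (16), both $UC-V_\eta C$ and $U^*(1-C)-V_\eta(1-C)$ have uniformly bounded trace norm. Hence $\|\tilde T-T(\eta)\|_{\mathfrak S_1}\lesssim1$. Lemma 11 and (12) now give
$$W_\varepsilon(T(\eta))\ge W_\varepsilon(T)-c\qquad(|\eta|=1),\tag{20}$$
with $c$ independent of $\varepsilon$, $\eta$ and large $a$.

By (4), $G_{T(\eta)}$ is holomorphic in $\eta$. So $-\Psi_{T(\eta)}(m)=2\log\|\wedge^mG_{T(\eta)}\|$ is subharmonic. It follows that $\Phi_{T(0)}(x)$ is at most the mean of $\Phi_{T(\eta)}(x)$ over $|\eta|=1$. By (9) and (20),
$$W_\varepsilon(T)\le W_\varepsilon(T(0))+c.$$

The operator $T(0)$ has finite rank, so Theorem 1 and Lemma 8 apply to it. Thus
$$\limsup_{\varepsilon\to0}\big(W_\varepsilon(P)-W_\varepsilon(C)\big)\le c-\log\det(1+T(0)T(0)^*)\le c-\log\big(1+\|T(0)\|_{\mathfrak S_2}^2\big).$$
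As $a\to\infty$, $T(0)\to T$ strongly. Since $T\notin\mathfrak S_2$, this forces $\|T(0)\|_{\mathfrak S_2}\to\infty$. ∎

## 7. Proof of Theorem 3

We may assume $1<p\le2$. Let $q$ be the conjugate exponent. Suppose that $W_\varepsilon(T)-W_\varepsilon(0)$ is bounded as $\varepsilon\to0$ for every $T\in\mathfrak S_p$.

Apply Proposition 9 to $T$ and $iT$. The uniform boundedness principle then shows that $L_\varepsilon(0)$ is bounded in $\mathfrak S_q$ for $\varepsilon\le1$. For $\varepsilon\ge1$ it is bounded in $\mathfrak S_1$, by (5). Hence
$$M_{\mu^2}(0)=\int_0^\infty\mu^2e^{-\varepsilon\mu^2}L_\varepsilon(0)\,d\varepsilon$$
is bounded in $\mathfrak S_q$. We exhibit operators for which it is not.

Let $X=[0,1]\times\mathbb T^{n-1}$ be flat, and let $D_{\mathbb T}$ be the Dirac operator of the torus. On two copies of its spinor bundle put
$$D=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\partial_t+\begin{pmatrix}V&D_{\mathbb T}\\D_{\mathbb T}&V\end{pmatrix}.$$
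Take $V=D_{\mathbb T}/2$ in case (a), and $V=1$ in case (b). Both operators are elliptic and formally self-adjoint, and the second is of Dirac type. Unique continuation follows from separation of variables.

By (2), $K^\perp=\sigma^{-1}K$. So $D_C$ is symmetric and invertible, hence self-adjoint.

For $f\in K$, the section $\mathcal Kf\mp i\mu(D_C\pm i\mu)^{-1}\mathcal Kf$ is the unique solution of $(D\pm i\mu)u=0$ with $C\gamma u=f$. Write $\Theta_\pm f=\gamma_-u$. Partial fractions give
$$M_{\mu^2}(0)=-\tfrac12(\Theta_++\Theta_-).$$

All these operators decompose over an eigenbasis of $D_{\mathbb T}$. Consider an eigenvalue $k\in[\mu,2\mu]$, with $\mu\geq2$. On this mode $V=rk$, where $r=1/2$ in case (a) and $r=1/k$ in case (b). For real $x$ put
$$\theta(x)=\tfrac12\arcsin(r+ix),\qquad\kappa=k\cos2\theta(x).$$
Then $\operatorname{Re}\kappa\ge k/2$. The solutions of $(D+ikx)u=0$ in this mode are spanned by
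$$e^{-\kappa t}(\cos\theta,-\sin\theta),\qquad e^{-\kappa(1-t)}(-\sin\theta,\cos\theta).$$

Up to $O(e^{-k/2})$, the two ends decouple. At the end $t=0$, in suitable unit bases of $K$ and $K^\perp$, the operator $\Theta_\pm$ is multiplication by $\tan(\theta(\pm\mu/k)-\theta(0))$. These two numbers are complex conjugates. Write
$$\alpha+i\beta=\theta(\mu/k)-\theta(0)=\frac i2\int_0^{\mu/k}(1-r^2+x^2-2irx)^{-1/2}\,dx.$$
Then $|\alpha+i\beta|<\pi/4$. The imaginary part of the integrand is comparable to $rx$, so $-\alpha$ is comparable to $r$. Therefore
$$|\operatorname{Re}\tan(\alpha+i\beta)|=\frac{|\sin2\alpha|}{\cos2\alpha+\cosh2\beta}\gtrsim r.$$

For large $\mu$, the operator $M_{\mu^2}(0)$ thus has norm at least $cr$ on each of at least $c\mu^{n-1}$ orthogonal modes. In case (a), $\|M_{\mu^2}(0)\|_{\mathfrak S_q}^q\gtrsim\mu^{n-1}$. In case (b), $\|M_{\mu^2}(0)\|_{\mathfrak S_2}^2\gtrsim\mu^{n-3}$. Both are unbounded in the stated dimensions.

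The last assertion of Theorem 3 follows from Lemma 8. ∎

## 8. Proof of Theorem 4

**Lemma 12.** Let $P_1,P_2$ be conditions such that $\ker P_2=\ker P_1\oplus F$ orthogonally, with $d=\dim F<\infty$. Assume that $\Delta_{P_1}$ is invertible. Let $k=\dim\ker\Delta_{P_2}$, and let $\gamma_F$ be $\gamma$ followed by the orthogonal projection onto $F$. Put
$$\mathcal M(z)=\gamma_F(\Delta_{P_2}+z)^{-1}\gamma_F^*\qquad(z>0).$$
Then $\det_\zeta(P_1,P_2)=\lim_{z\downarrow0}z^k\det\mathcal M(z)$.

*Proof.* The proof of Lemma 6 shows that $\gamma\mathcal V_{P_2}$ is dense in $\ker P_2$. So $\gamma_F:\mathcal V_{P_2}\to F$ is onto, and its kernel is $\mathcal V_{P_1}$. In particular $\mathcal M(z)>0$.

Put $R_i=(\Delta_{P_i}+z)^{-1}$. Projecting $a_z$-orthogonally onto $\mathcal V_{P_1}$ gives Krein's formula
$$R_2-R_1=R_2\gamma_F^*\mathcal M(z)^{-1}\gamma_FR_2.$$
Hence $\operatorname{Tr}(R_2-R_1)=-\partial_z\log\det\mathcal M(z)$.

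Let $\xi$ be the counting function of the nonzero eigenvalues of $\Delta_{P_2}$ minus that of $\Delta_{P_1}$. It is bounded by min–max, and it vanishes near $0$. Put $\phi(z)=\log(z^k\det\mathcal M(z))$. Then
$$-\phi'(z)=\operatorname{Tr}(R_2-R_1)-\frac kz=\int_0^\infty\frac{\xi(\lambda)}{(\lambda+z)^2}\,d\lambda.$$
In particular $\phi$ is smooth up to $z=0$.

The difference $\zeta_{P_2}(s)-\zeta_{P_1}(s)=s\int_0^\infty\xi(\lambda)\lambda^{-s-1}d\lambda$ is holomorphic for $\operatorname{Re}s>0$. By Fubini's theorem, for $0<s<1$ it equals
$$\frac{s\sin\pi s}{\pi}\int_0^\infty z^{-s-1}\big(\phi(0)-\phi(z)\big)\,dz.$$
By (7), $\sqrt z\,\mathcal M(z)\to1_F$ as $z\to\infty$. So $\phi(z)=(k-d/2)\log z+o(1)$. The last display is therefore $-(k-d/2)+s\phi(0)+o(s)$, which proves the lemma. ∎

Take $P'$ and $P''$ from (6). We apply Lemma 12 twice.

For the pair $(P',P)$ we have $F=N$. As $z\to0$, the operator $z(\Delta_P+z)^{-1}$ tends to the projection onto $\mathcal KN$. Hence $\det_\zeta(P',P)=v(P)^{-1}$.

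For the pair $(P',P'')$ we have $F=N'$ and $k=0$. For $g\in N'$, the number $\langle\mathcal M(0)g,g\rangle$ is the squared norm of the functional $w\mapsto\langle\gamma w,g\rangle$ on $\mathcal V_{P''}$, normed by $\|Dw\|$. Since $D_{P''}$ is onto, (2) shows that it equals $\|\mathcal K'g\|^2$. Hence $\det_\zeta(P',P'')=v'(P)$.

Finally, $P''-P$ has finite rank. Theorem 1 or Theorem 2(a) gives
$$\det{}_\zeta(P'',C)=\det\Sigma(P'')=\det{}'\Sigma(P).$$
Multiplying along the chain $P,P',P'',C$ proves the formula.

It remains to interpret it. The canonical isomorphism of determinant lines is induced, up to sign, by
$$\gamma:\ker D_P\to N,\qquad (\mathcal K'|_{N'})^*:\ker D_P^*\to N'.$$
On $(\wedge^{\max}\ker)^*\otimes\wedge^{\max}\operatorname{coker}$ it multiplies squared Hilbert norms by $v(P)v'(P)$. The normalized squared Quillen norm is the squared Hilbert norm times $\det_\zeta(P,C)$. The squared canonical norm is the squared Hilbert norm times $\det'\Sigma(P)$. So the formula says exactly that this isomorphism is an isometry. ∎
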